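\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\dist}{dist}

\newcommand{\Mlog}{M_\mathrm{log}}
\newcommand{\MK}{M_{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\T}{(T(t))_{t\ge 0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of optimal decay]{An elementary proof of optimality in the quantified Ingham-Karamata theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that the decay rate in the quantified Ingham-Karamata theorem cannot be improved. The examples are series of damped exponentials divided by quadratics, and their Laplace transforms are estimated by integrating along the two edges of a quadrant. The same functions show that the Batty-Duyckaerts theorem for $C_0$-semigroups is sharp for every continuous non-decreasing resolvent bound.
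\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantified Tauberian theorems convert information about the analytic continuation of a Laplace transform into a rate of decay. They are used in number theory and in the study of damped waves. The one that concerns us goes back, in qualitative form, to Ingham and Karamata \cite{Ing,Kar}. The rate is due to Batty and Duyckaerts \cite{BD}, and the version below, taken from \cite{DS1}, includes a refinement by Chill and Seifert \cite{CS}. For a continuous non-decreasing function $M\colon\RR_+\to(0,\infty)$ we write
$$\Omega_M=\left\{\lambda\in\CC:\R\lambda>-\frac{1}{M(|\I\lambda|)}\right\}$$
and $\Mlog(s)=M(s)(\log(1+s)+\log(1+M(s)))$, $s\ge0$. The function $\Mlog$ is continuous and increases strictly to infinity, so $\Mlog\inv(t)$ is defined for large $t$.

\begin{thm}\label{thm:Mlog}
Let $f$ be a bounded Lipschitz function on $\RR_+$ with values in a complex Banach space. If its Laplace transform $\widehat f$ has an analytic extension to $\Omega_M$ with $\|\widehat f(\lambda)\|\lesssim M(|\I\lambda|)$, then for each $c\in(0,1/2)$
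$$\|f(t)\|=O\big(\Mlog\inv(ct)\inv\big),\quad t\to\infty.$$
\end{thm}

The counterpart for semigroups is also from \cite{BD}.

\begin{cor}\label{cor:sg}
Let $A$ generate a bounded $C_0$-semigroup $\T$ on a complex Banach space. If $\sigma(A)\cap i\RR=\emptyset$ and $\|R(iy,A)\|\lesssim M(|y|)$ for $y\in\RR$, then for some $c>0$
$$\|T(t)A\inv\|=O\big(\Mlog\inv(ct)\inv\big),\quad t\to\infty.$$
\end{cor}

When $\|R(iy,A)\|\le M(|y|)$, every $c<1$ is admissible \cite{Sta}. On Hilbert spaces the logarithmic factor in $\Mlog$ can often be dropped \cite{BT,RSS}. Borichev and Tomilov \cite{BT} proved that for polynomial $M$ it cannot be dropped in general, either for scalar functions or for semigroups on Banach spaces. Their intricate construction was developed further in \cite{BBT,Sta}.

Debruyne and Seifert \cite{DS1} found a much shorter proof, valid when $M$ grows at most exponentially. They transfer the problem to the whole real line by Morera's theorem and apply the open mapping theorem to a pair of function spaces. The resulting inequality is tested on modulated translates of a function whose transform decays doubly exponentially in a strip. For semigroups they also need a regularity condition and a polynomial lower bound on $M$, and they lose a constant in the argument of $\Mlog\inv$. The lower bound and the loss were removed in \cite{DS2} by means of a more elaborate sequence of test functions, which Debruyne \cite{Deb} then used to relax the upper bound on the growth. In another direction, Broucke, Debruyne and Vindas \cite{BDV} obtained explicit extremal functions for certain regions of power type.

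Our purpose is to prove the theorems of \cite{DS1} directly, using the function
$$z\mapsto\frac{e^{(2is-1/m)(z-\tau)}}{(1-is(z-\tau))^2},\qquad m=M(s),\quad\tau=\Mlog(s).$$
Its Laplace transform is estimated along the real axis at high frequencies and along the imaginary axis at low frequencies, and a series of such functions is the required example. In Section~\ref{sec:funct} we carry this out with no tool beyond Cauchy's theorem and the basic properties of analytic functions. There is no passage to the real line, no Fourier inversion, no function space and no category argument. The growth assumptions on $M$ disappear as well; this much is essentially known from \cite{Deb}, so the contribution of Section~\ref{sec:funct} lies mainly in the proof. In Section~\ref{sec:sg} the same estimates yield a semigroup for every $M$, with a lower bound at all large times. To our knowledge that statement is new.

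Several ingredients have precedents. Testing on a bump of frequency and inverse width about $s$, placed at time $\Mlog(s)$, follows \cite{DS1,DS2}. Rotating the path of integration is classical and is used for related examples in \cite{BDV}. Translation semigroups were introduced into this problem in \cite{BT}. The norm in Section~\ref{sec:sg} is modelled on the example of Greiner, Voigt and Wolff \cite{GVW}, and the direct sum over increasing frequencies on that of Zabczyk \cite{Zab}. The proofs rely on no result from these papers, and the general facts about semigroups that we use are in \cite{ABHN}.

We write $\RR_+=[0,\infty)$ and $Q=\{u+iv:u,v\ge0\}$. For a function $g$ on $\RR_+$ or on $Q$ we set $\widehat g(\lambda)=\int_0^\infty e^{-\lambda u}g(u)\,\dd u$, and we keep this symbol for analytic extensions. The notation $x\lesssim y$ means that $x\le Cy$ for some constant $C$. In the proofs this constant depends only on $M(0)$, unless we say otherwise.

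\section{Optimal decay for scalar functions}\label{sec:funct}

We start with a lemma which provides both the analytic extension of the Laplace transform and the bounds on it.

\begin{lem}\label{lem}
Let $M\colon\RR_+\to(0,\infty)$ be continuous and non-decreasing, let $s\ge1$ and put $m=M(s)$. Suppose that $g$ is continuous on $Q$, analytic in its interior, and satisfies
$$|g(u+iv)|\le ae^{-2sv}\quad(u,v\ge0),\qquad\int_0^\infty e^{u/m}|g(u)|\,\dd u\le b.$$
Then $\widehat g$ extends analytically to $\Omega_M$. For $\lambda\in\Omega_M$ we have $|\widehat g(\lambda)|\le a$ if $|\I\lambda|\le s$, and $|\widehat g(\lambda)|\le b$ if $|\I\lambda|>s$.
\end{lem}

\begin{proof}
If $\R\lambda>0$ and $\I\lambda<2s$, then $e^{-\lambda z}g(z)$ decays exponentially as $|z|\to\infty$ in $Q$, so Cauchy's theorem gives
\begin{equation}\label{eq:rotate}
\int_0^\infty e^{-\lambda u}g(u)\,\dd u=i\int_0^\infty e^{-i\lambda v}g(iv)\,\dd v.
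\end{equation}
The left-hand side is analytic for $\R\lambda>-1/m$, with modulus at most $b$. The right-hand side is analytic for $\I\lambda<2s$, with modulus at most $a/(2s-\I\lambda)$. The two half-planes have connected intersection, so $\widehat g$ extends to their union. Now let $\lambda\in\Omega_M$. If $|\I\lambda|\le s$, the second estimate applies. Otherwise $M(|\I\lambda|)\ge m$, so $\R\lambda>-1/m$ and the first estimate applies.
\end{proof}

The main result of \cite{DS1}, Theorem~2.2 there, makes two assertions, both for non-decreasing $r$ and for $M$ of at most exponential growth. The first is that if $|f(t)|=O(r(t)\inv)$ for all scalar $f$ as in Theorem~\ref{thm:Mlog}, then $r(t)=O(\Mlog\inv(t))$. The second assumes that $M(s)\gtrsim s^\beta$ for some $\beta>0$, and requires this decay only of the bounded Lipschitz functions with uniformly continuous derivative for which $|\lambda\widehat f(\lambda)|\lesssim M(|\I\lambda|)$ on $\Omega_M$. Its conclusion is $r(t)=O(\Mlog\inv((1+\beta\inv)t))$. The functions in the next theorem belong to both classes, so the theorem contains both assertions.

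\begin{thm}\label{thm:opt}
Let $M,r\colon\RR_+\to(0,\infty)$, with $M$ continuous and non-decreasing. Suppose that $|f(t)|=O(r(t)\inv)$ as $t\to\infty$ whenever $f\in C^1(\RR_+)$, both $f$ and $f'$ vanish at infinity, and $\widehat f$ extends analytically to $\Omega_M$ with
\begin{equation}\label{eq:bound}
\sup_{\lambda\in\Omega_M}\frac{(1+|\lambda|)\,|\widehat f(\lambda)|}{M(|\I\lambda|)}<\infty.
\end{equation}
Then $r(t)=O(\Mlog\inv(t))$ as $t\to\infty$.
\end{thm}

\begin{proof}
Given $s\ge1$, put $m=M(s)$ and $\tau=\Mlog(s)$, so that
$$e^{\tau/m}=(1+s)(1+m)\lesssim sm.$$
Define
\begin{equation}\label{eq:F}
F_s(z)=\frac{e^{(2is-1/m)(z-\tau)}}{(1-is(z-\tau))^2},\quad z\in Q.
\end{equation}
The pole of this expression lies below the real axis, and $F_s(\tau)=1$. For $u,v\ge0$ we have
\begin{equation}\label{eq:point}
|F_s(u+iv)|\le e^{-2sv}\,\frac{e^{(\tau-u)/m}}{1+s^2(u-\tau)^2}.
\end{equation}
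If $u\ge\tau-m$, the numerator of the fraction is at most $e$. If $0\le u<\tau-m$, the fraction is at most $e^{\tau/m}/(sm)^2\lesssim1/s$. Hence
\begin{equation}\label{eq:sup}
|F_s(u+iv)|\lesssim e^{-2sv}.
\end{equation}
Integrating \eqref{eq:point} gives
\begin{equation}\label{eq:int}
\int_0^\infty e^{u/m}|F_s(u+iv)|\,\dd u\le\frac{\pi e^{\tau/m}}{s}\,e^{-2sv}\lesssim me^{-2sv}.
\end{equation}
Moreover $|1-is(z-\tau)|\ge1$ on $Q$, so
\begin{equation}\label{eq:der}
\left|\frac{F_s'(z)}{F_s(z)}\right|=\left|2is-\frac1m+\frac{2is}{1-is(z-\tau)}\right|\lesssim s,\quad z\in Q.
\end{equation}
Thus Lemma~\ref{lem} applies to $F_s$ and to $F_s'/s$, with $a\lesssim1$ and $b\lesssim m$. As $M$ is non-decreasing, both transforms are bounded on $\Omega_M$ by a constant times $M(|\I\lambda|)$. Since $\lambda\widehat{F_s}(\lambda)=\widehat{F_s'}(\lambda)+F_s(0)$, we obtain
\begin{equation}\label{eq:hat}
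(s+|\lambda|)\,|\widehat{F_s}(\lambda)|\lesssim sM(|\I\lambda|),\quad\lambda\in\Omega_M.
\end{equation}

Now suppose that the conclusion is false. By \eqref{eq:sup} there is $C\ge1$ such that $|F_s|\le C$ on $\RR_+$ for all $s\ge1$. Choose numbers $s_n\ge1$ with $s_{n+1}\ge2Cs_n$ and $r(\tau_n)\ge4^ns_n$, where $\tau_n=\Mlog(s_n)$, and let
$$f(t)=\sum_{n=1}^\infty\frac{\ep_n}{2^ns_n}F_{s_n}(t),\quad t\ge0,$$
with signs $\ep_n=\pm1$. By \eqref{eq:point}, \eqref{eq:sup} and \eqref{eq:der}, this series and its termwise derivative converge uniformly, and their terms vanish at infinity. By \eqref{eq:hat}, the series of Laplace transforms converges locally uniformly on $\Omega_M$ and its sum satisfies \eqref{eq:bound}. So the hypothesis of the theorem applies to $f$.

Since $F_{s_n}(\tau_n)=1$, we can choose the signs successively so that the $n$th partial sum has modulus at least $2^{-n}/s_n$ at $\tau_n$. The later terms contribute at most $\sum_{j>n}2^{-j}C/s_j\le2^{-n-1}/s_n$. Therefore $r(\tau_n)|f(\tau_n)|\ge2^{n-1}$ for all $n$, while $\tau_n\to\infty$. This is a contradiction.
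\end{proof}

\begin{rem}\label{rem:explicit}
\begin{enumerate}[(a)]
\item The form of $\Mlog$ can be read off from \eqref{eq:int}. A bump of width $1/s$ at time $\tau$ has weighted integral about $e^{\tau/m}/s$. This stays below $m$ until $\tau$ reaches about $m\log(sm)$.

\item It is noted in \cite[Remark~2.3]{DS1} that the method used there does not exhibit a function attaining the rate. Here $f=\sum_{n\ge1}2^{-n}F_{2^n}$ is such a function, for every $M$. To see this, let $\tau_n=\Mlog(2^n)$. The two cases after \eqref{eq:point} give
$$|F_{2^n}(u)|\lesssim 2^{-n}+\frac{1}{1+4^n(u-\tau_n)^2},\quad u\ge0,$$
and for $j<n$ we have
$$\tau_n-\tau_j\ge M(2^j)\log\frac{1+2^n}{1+2^j}\gtrsim n-j.$$
Hence $\sum_n|F_{2^n}|$ is bounded on $\RR_+$. By \eqref{eq:der} and \eqref{eq:hat}, $f$ satisfies the hypotheses of Theorem~\ref{thm:Mlog}. At $\tau_n$ the $j$th term of the series is $O(4^{-j})$ if $j>n$. If $j<n$, it is $O(2^{-n}4^{-j}(n-j)^{-2})$ by \eqref{eq:point} and the last display. Consequently $\Mlog\inv(\tau_n)f(\tau_n)\to1$.
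\end{enumerate}
\end{rem}

One further factor in \eqref{eq:F} allows the transform to be bounded by a second function $K$. The next result contains \cite[Theorem~2.4]{DS1}, where $M(s)=O(e^{\alpha s})$ and $K(s)=O(\exp(e^{\alpha s}))$. Its growth condition is that of \cite{Deb}.

\begin{thm}\label{thm:opt2}
Let $M,K\colon\RR_+\to(0,\infty)$ be continuous and non-decreasing, and suppose that $K(s)=O(\exp(e^{\alpha sM(s)}))$ as $s\to\infty$ for some $\alpha>0$. Then Theorem~\ref{thm:opt} remains true with $K$ in place of $M$ in the denominator of \eqref{eq:bound}, and with $\Mlog$ replaced by
$$\MK(s)=M(s)\big(\log(1+s)+\log(1+K(s))\big),\quad s\ge0.$$
\end{thm}

\begin{proof}
Here the implicit constants may depend on $M$, $K$ and $\alpha$. For $s\ge1$ let $m=M(s)$, $\tau=\MK(s)$ and $N=\lceil\tau/m\rceil$. Define $F_s$ by \eqref{eq:F} with this value of $\tau$; the estimates \eqref{eq:point} and \eqref{eq:der} are unaffected. Borrowing a type of product familiar from the theory of quasianalytic classes, we set
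$$G_s(z)=F_s(z)P(z),\qquad P(z)=\prod_{j=1}^N\left(1-\frac{3i(z-\tau)}{jm}\right)^{-1}.$$
Then $G_s(\tau)=1$, and each factor of $P$ has modulus at most $1$ on $Q$. If $0\le u\le\tau$, the first $\lfloor(\tau-u)/m\rfloor$ factors have modulus at most $1/3$ at $u+iv$, so $|P(u+iv)|\le e^{1-(\tau-u)/m}$. Hence \eqref{eq:point} gives
$$|G_s(u+iv)|\le e^{1-2sv}\quad(u,v\ge0),\qquad\int_0^\infty e^{u/m}|G_s(u)|\,\dd u\le\frac{\pi e^{\tau/m}}{s}\lesssim K(s).$$
The growth condition implies $N\lesssim se^{\alpha sm}$, so on $Q$ we have
$$\left|\frac{P'}{P}\right|\le\sum_{j=1}^N\frac{3}{jm}\le\frac{3(1+\log N)}{m}\lesssim s,$$
and therefore $|G_s'|\lesssim s|G_s|$. Lemma~\ref{lem}, applied to $G_s$ and $G_s'/s$ with $a\lesssim1$ and $b\lesssim K(s)$, shows that $(s+|\lambda|)|\widehat{G_s}(\lambda)|\lesssim sK(|\I\lambda|)$ on $\Omega_M$. The series argument in the proof of Theorem~\ref{thm:opt} now applies word for word, with $G_s$ and $\MK$ in place of $F_s$ and $\Mlog$.
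\end{proof}

\section{Optimal decay for contraction semigroups}\label{sec:sg}

To show that Corollary~\ref{cor:sg} is sharp we build the estimates \eqref{eq:sup} and \eqref{eq:int} into a norm. The two sides of \eqref{eq:rotate} then give two bounds for the resolvent of the translation semigroup. The result contains \cite[Theorem~3.1]{DS1}, which assumes regularity and growth conditions on $M$ and has an upper limit in place of the lower limit in \eqref{eq:lb}.

\begin{thm}\label{thm:sg}
Let $M\colon\RR_+\to(0,\infty)$ be continuous and non-decreasing. There is a $C_0$-semigroup $\T$ of contractions on a complex Banach space $X$, with generator $A$, such that $\sigma(A)\cap i\RR=\emptyset$, $\|R(iy,A)\|\le M(|y|)$ for all $y\in\RR$, and
\begin{equation}\label{eq:lb}
\liminf_{t\to\infty}\Mlog\inv(t)\,\|T(t)A\inv\|>0.
\end{equation}
\end{thm}

\begin{proof}
Let $s_0=\max\{1,M(0)\inv\}$. Fix $s\ge s_0$, put $m=M(s)$, and write
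$$Jg(z)=\frac1m\int_0^\infty e^{u/m}|g(z+u)|\,\dd u,\quad z\in Q.$$
Let $E_s$ be the space of continuous functions $g$ on $Q$, analytic in the interior, for which
$$\|g\|=\sup_{z\in Q}\,e^{2s\I z}\max\{|g(z)|,Jg(z)\}<\infty.$$
This norm dominates the supremum norm, and it is complete by Fatou's lemma. From the definition,
\begin{equation}\label{eq:shift}
\|g(\cdot+\zeta)\|\le e^{-2s\I\zeta}\|g\|,\quad\zeta\in Q,
\end{equation}
and by Tonelli's theorem this estimate may be integrated in $\zeta$. In particular, the translations $T_s(t)g=g(\cdot+t)$, $t\ge0$, are contractions. They form a $C_0$-semigroup on the closed invariant subspace $X_s$ of those $g$ for which $T_s(t)g\to g$ as $t\to0+$. Let $A_s$ be its generator.

Let $\R\lambda>0$, $g\in X_s$ and $h=R(\lambda,A_s)g$. Point evaluations are continuous, so $h(z)=\int_0^\infty e^{-\lambda u}g(z+u)\,\dd u$. Hence $|h(z)|\le mJg(z)$ and
$$Jh(z)\le\frac1m\int_0^\infty|g(z+x)|\int_0^xe^{u/m}\,\dd u\,\dd x\le mJg(z),$$
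which gives $\|h\|\le m\|g\|$. If also $|\I\lambda|\le s$, then \eqref{eq:rotate} shows that $h(z)=i\int_0^\infty e^{-i\lambda v}g(z+iv)\,\dd v$, and \eqref{eq:shift} gives $\|h\|\le\|g\|/s\le M(0)\|g\|$. Using the first bound for $|\I\lambda|>s$ and the second otherwise, we find that
\begin{equation}\label{eq:res}
\|R(\lambda,A_s)\|\le M(|\I\lambda|),\quad\R\lambda>0.
\end{equation}

Next consider the function $F_s$ in \eqref{eq:F}, with $\tau=\Mlog(s)$. By \eqref{eq:sup}, \eqref{eq:int} and \eqref{eq:der} we have $F_s,F_s'\in E_s$ and $\|F_s'\|\lesssim s$. The derivative of $F_s'/F_s$ has modulus at most $2s^2$ on $Q$, so $F_s''\in E_s$ too. Taylor's formula and \eqref{eq:shift} yield
$$\|T_s(t)F_s-F_s-tF_s'\|\le\tfrac12t^2\|F_s''\|,\quad t\ge0.$$
As $X_s$ is closed, it follows that $F_s\in D(A_s)$ and $A_sF_s=F_s'$. Thus
\begin{equation}\label{eq:test}
\|A_sF_s\|\lesssim s,\qquad\|T_s(\tau)F_s\|\ge|F_s(\tau)|=1.
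\end{equation}

Finally let $s_n=2^ns_0$, let $X$ be the $\ell^1$-sum of the spaces $X_{s_n}$, $n\ge0$, and let $T(t)$ act as $T_{s_n}(t)$ on the $n$th summand. This defines a $C_0$-semigroup of contractions. The resolvent of its generator $A$ acts on each summand separately for $\R\lambda>0$, so it satisfies the bound in \eqref{eq:res}. Since $\|R(\lambda,A)\|\ge\dist(\lambda,\sigma(A))\inv$, letting $\R\lambda\to0+$ shows that $\sigma(A)\cap i\RR=\emptyset$ and $\|R(iy,A)\|\le M(|y|)$ for $y\in\RR$. The function $t\mapsto\|T(t)A\inv\|$ is non-increasing. Hence for $\Mlog(s_{n-1})\le t\le\Mlog(s_n)$ we deduce from \eqref{eq:test} that
$$\|T(t)A\inv\|\ge\|T(\Mlog(s_n))A\inv\|\gtrsim\frac1{s_n}\ge\frac{1}{2\Mlog\inv(t)},$$
which proves \eqref{eq:lb}.
\end{proof}

\begin{rem}
In \cite{DS1,DS2} the norm involves the supremum of a Laplace transform over a region, and a regularity condition on $M$ is used in verifying the properties of the translation semigroup. Each space $X_s$ involves only the single value $M(s)$, which is why no such condition appears here. We have not considered the variant of Theorem~\ref{thm:sg} with two functions $M$ and $K$, for which see \cite{DS2,Sta}.
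\end{rem}

\end{document}
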